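# On the Kowalevski Gyrostat on $so(4)\oplus so(3,1)$ and Its Classical $r$-Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an integrable Kowalevski gyrostat with four degrees of freedom on $so(4)\oplus so(3,1)$, together with its Lax matrix, $r$-matrix structure and quantum integrals. It contains the gyrostat on $so(4)$ and, in a limit, the gyrostat in two constant fields. We also find all Liouville integrable systems of $N$ spins with the Kowalevski kinetic energy and a linear potential. Outside the axially symmetric case, the new gyrostat is the maximal one.

*Key words:* Kowalevski top; Lax matrices; classical $r$-matrix; non-integrability

*Mathematics Subject Classification:* 37J35; 37J30; 70E40; 81R12

## 1 Introduction

One classical $r$-matrix can serve several phase spaces, and the system for which it was found need not be the largest of them. We show that this happens for the $r$-matrix obtained by Komarov and Tsiganov [1] for the Kowalevski gyrostat on $so(4)$. First, we extend their Lax matrix from two to four degrees of freedom and answer their question about an elliptic form of the $r$-matrix. Next, we prove that the extended system is integrable on every coadjoint orbit and quantize its integrals. Finally, we prove that it cannot be extended by further spins.

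Recall that the Kowalevski top [2] on $e(3)$ stays integrable when a gyrostatic term is added [3, 4, 5]. For a three-dimensional body its phase space has been generalized in two well-known ways. One may replace $e(3)$ by $so(4)$ or $so(3,1)$ [6], keeping two degrees of freedom. One may also add a second constant field [7, 5, 8], which gives three degrees of freedom.

Both generalizations are contained in the system with the Hamiltonian
$$
H=J_1^2+J_2^2+2J_3^2+2\rho J_3+2x_1+2y_2,\qquad J=m+n, \tag{1}
$$
and the Poisson brackets
$$
\begin{aligned}
&\{m_i,m_j\}=\varepsilon_{ijk}m_k, &&\{m_i,x_j\}=\varepsilon_{ijk}x_k, &&\{x_i,x_j\}=\varkappa^2\varepsilon_{ijk}m_k,\\
&\{n_i,n_j\}=\varepsilon_{ijk}n_k, &&\{n_i,y_j\}=\varepsilon_{ijk}y_k, &&\{y_i,y_j\}=-\varkappa^2\varepsilon_{ijk}n_k .
\end{aligned} \tag{2}
$$
Here $\varkappa\neq0$, and the variables $m,x$ commute with $n,y$. For real $\varkappa$ this is the algebra $so(4)\oplus so(3,1)$. Its generic orbits are the eight-dimensional level sets of the Casimir functions
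$$
A_1=|x|^2+\varkappa^2|m|^2,\quad A_2=|y|^2-\varkappa^2|n|^2,\quad B_1=\varkappa^2\,m\cdot x,\quad B_2=-\varkappa^2\,n\cdot y .
$$

Over $\mathbb C$ the system (1) belongs to the family
$$
H=J_1^2+J_2^2+2J_3^2+2\sum_{a=1}^N b^a\cdot s^a,\qquad J=\sum_{a=1}^N s^a,\qquad \{s^a_i,s^{a'}_j\}=\delta_{aa'}\varepsilon_{ijk}s^a_k, \tag{3}
$$
of $N$ spins in constant fields $b^a\in\mathbb C^3$. Indeed, take $N=4$ and
$$
\begin{gathered}
m=s^1+s^2,\quad x=\varkappa(s^1-s^2),\quad n=s^3+s^4,\quad y=i\varkappa(s^3-s^4),\\
b^{1,2}=(\pm\varkappa,0,\rho),\qquad b^{3,4}=(0,\pm i\varkappa,\rho).
\end{gathered} \tag{4}
$$
The gyrostat of [1] is the subsystem $s^3=s^4=0$. To our knowledge the integrable cases with three and four spins are new, as is the classification of the family (3) in Section 5.

Below the dot product is complex bilinear, $|x|^2=x\cdot x$, and $e_1,e_2,e_3$ is the standard basis. Evolution is given by $\dot F=\{H,F\}$.

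## 2 Known results on the Kowalevski gyrostat

### 2.1 The Lax matrices

We use the basis of the auxiliary algebra $so(3,2)$ from [1], writing $T_i$ for the matrices denoted there by $H_i$. In terms of $5\times5$ matrix units,
$$
S_i=\varepsilon_{ijk}E_{jk},\quad Z_i=E_{i4}+E_{4i},\quad T_i=E_{i5}+E_{5i},\quad S_4=E_{54}-E_{45},\qquad i=1,2,3 .
$$
The non-zero commutators are
$$
\begin{gathered}
{}[S_i,S_j]=-\varepsilon_{ijk}S_k,\quad [S_i,Z_j]=-\varepsilon_{ijk}Z_k,\quad [S_i,T_j]=-\varepsilon_{ijk}T_k,\\
[Z_i,Z_j]=[T_i,T_j]=\varepsilon_{ijk}S_k,\quad [Z_i,T_j]=-\delta_{ij}S_4,\quad [S_4,Z_i]=T_i,\quad [S_4,T_i]=-Z_i .
\end{gathered} \tag{5}
$$
Let $\mathfrak g$ be the complex span of this basis. The basis is orthogonal for the invariant form $(\xi,\xi')=-\frac12\operatorname{tr}\xi\xi'$. The norms of $S_1,\dots,S_4$ are $1$, and the other norms are $-1$. We abbreviate $\sum_{i=1}^3\alpha_iS_i$ to $\alpha\cdot S$, and similarly for $Z$ and $T$.

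The Lax matrix of Reyman and Semenov-Tian-Shansky [5, 8] for the gyrostat in two fields is
$$
L_0(\lambda)=\lambda(Z_1+T_2)+J\cdot S+(J_3+\rho)S_4-\lambda^{-1}(x\cdot Z+y\cdot T). \tag{6}
$$
Its deformations on the same phase space were found in [9] and studied in any dimension in [10]. In the one-field case they lead to a Lax matrix on $so(4)$ [11]. In [1] this matrix was brought to the form
$$
L^{KT}(\phi)=\frac{\varkappa}{\sin\phi}(Z_1+\cos\phi\,T_2)+\cos\phi\;m\cdot S-\frac{\sin\phi}{\varkappa}\,x\cdot Z+(m_3+\rho)S_4 . \tag{7}
$$

### 2.2 The classical $r$-matrix

The spectral invariants of a matrix $L(u)$ are in involution whenever [12]
$$
\{L(u)\otimes1,\,1\otimes L(v)\}=[r_{12}(u,v),L(u)\otimes 1]-[\Pi\, r_{12}(v,u)\,\Pi,\,1\otimes L(v)], \tag{8}
$$
where $\Pi$ permutes the tensor factors. For the rational Lax matrix the $r$-matrix was found in [13, 10]. For (7) the result of [1], with like terms collected, is
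$$
\begin{aligned}
r^{KT}_{12}={}&\frac{\sin\phi\sin\theta}{\cos^2\phi-\cos^2\theta}\sum_{i=1}^3\bigl(\cos\phi\,Z_i\otimes Z_i+\cos\theta\,T_i\otimes T_i\bigr)\\
&-\frac{\sin^2\phi\cos\theta\sum_{i=1}^3S_i\otimes S_i+\cos\phi\sin^2\theta\,S_4\otimes S_4}{\cos^2\phi-\cos^2\theta}+S_3\otimes S_4 .
\end{aligned} \tag{9}
$$
It was suggested in [1] that a similarity transformation and a reparametrization might turn (9) into an elliptic function of one spectral parameter.

Our construction uses a Lie algebra of matrix functions involving square roots of the spectral parameter. Algebras of this kind occur in the work of Skrypnyk [14] and in the theory of dihedral reductions [15]. The idea of placing poles of a Lax matrix at degenerate points of an $r$-matrix is also known [16]. The matrix (7) occupies only one of two such points of (9), and we shall occupy both.

## 3 Classical $r$-matrix for the gyrostat on $so(4)\oplus so(3,1)$

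### 3.1 The Lax matrix

Put $c=\varkappa^2/2$. With spectral parameters $u$ and $v$ we associate the square roots
$$
\lambda_1^2=u-c,\quad \lambda_2^2=u+c,\qquad \mu_1^2=v-c,\quad \mu_2^2=v+c .
$$
We also write
$$
\begin{gathered}
\Delta=u^2-c^2,\qquad K=J_3+\rho,\qquad w=c(m-n),\\
\sigma=uJ-w=\lambda_1^2m+\lambda_2^2n,\qquad X=\lambda_2^2e_1-x,\qquad Y=\lambda_1^2e_2-y .
\end{gathered}
$$

**Theorem 1.** *With respect to the brackets (2), the matrix*
$$
L(u)=\Delta^{-1}\bigl(\sigma\cdot S+\lambda_1X\cdot Z+\lambda_2Y\cdot T+\lambda_1\lambda_2KS_4\bigr) \tag{10}
$$
*satisfies (8) with*
$$
r_{12}(u,v)=\frac1{u-v}\Bigl[\sum_{i=1}^3\Bigl(S_i\otimes S_i-\frac{\lambda_1}{\mu_1}Z_i\otimes Z_i-\frac{\lambda_2}{\mu_2}T_i\otimes T_i\Bigr)+\frac{\lambda_1\lambda_2}{\mu_1\mu_2}S_4\otimes S_4\Bigr]-\frac{S_3\otimes S_4}{\mu_1\mu_2}. \tag{11}
$$
*The flow of the Hamiltonian (1) has the Lax form $\dot L=[M,L]$, where*
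$$
M(u)=2\,(J\cdot S+KS_3+\lambda_1Z_1+\lambda_2T_2).
$$

To prove this, let $W$ be the space of functions
$$
f(u)=\alpha(u)\cdot S+\lambda_1\beta(u)\cdot Z+\lambda_2\gamma(u)\cdot T+\lambda_1\lambda_2k(u)S_4 \tag{12}
$$
whose coefficients are rational, have no poles at $u=\pm c$, and behave at infinity as
$$
(\beta,\gamma,k)=u^{-1}(\beta^\infty,\gamma^\infty,k^\infty)+O(u^{-2}),\qquad \alpha=-k^\infty e_3+O(u^{-1}). \tag{13}
$$
The principal parts of $f$ at finitely many points $v\ne\pm c$ can be prescribed arbitrarily, once branches of the roots are fixed there. They determine $\beta,\gamma,k$, and then $\alpha$. Thus an element of $W$ is uniquely determined by its principal parts.

The function
$$
(L,f)=\frac{m\cdot\alpha+x\cdot\beta}{u+c}+\frac{n\cdot\alpha+y\cdot\gamma}{u-c}-\beta_1-\gamma_2+Kk
$$
is rational in $u$. Let $\Phi(f)$ be the sum of its residues at all finite points other than $\pm c$.

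**Lemma.** *The space $W$ is a Lie algebra, and $\{\Phi(f),\Phi(\tilde f)\}=\Phi([f,\tilde f])$.*

*Proof.* By (5), commutators preserve the form (12) and the regularity of the coefficients at $\pm c$. On the branch $\lambda_{1,2}=\sqrt u\,(1+O(u^{-1}))$, condition (13) is equivalent to
$$
f=k^\infty(S_4-S_3)+u^{-1/2}f_1+O(u^{-1}),\qquad f_1=\beta^\infty\cdot Z+\gamma^\infty\cdot T .
$$
For two such functions,
$$
[f,\tilde f]=u^{-1/2}\,[S_4-S_3,\;k^\infty\tilde f_1-\tilde k^\infty f_1]+O(u^{-1}). \tag{14}
$$
Hence $W$ is a Lie algebra.

The residue theorem gives
$$
\Phi(f)=\chi(f)-(m\cdot\alpha+x\cdot\beta)\big|_{u=-c}-(n\cdot\alpha+y\cdot\gamma)\big|_{u=c},\qquad \chi(f)=\rho k^\infty+(Z_1+T_2,f_1).
$$
Here $J_3$ has cancelled from the residue at infinity because of (13), so $\chi(f)$ is a number. Since $Z_1+T_2$ commutes with $S_4-S_3$, formula (14) shows that $\chi$ vanishes on commutators.

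At $u=-c$ we have $\lambda_2=0$ and $\lambda_1^2=-\varkappa^2$. So $f(-c)$ lies in the subalgebra spanned by $S_i$ and $\lambda_1Z_i$. By (2) and (5), the map $S_i\mapsto-m_i$, $\lambda_1Z_i\mapsto -x_i$ is a homomorphism of this subalgebra.

At $u=c$ we have $\lambda_1=0$ and $\lambda_2^2=\varkappa^2$, and the map $S_i\mapsto -n_i$, $\lambda_2T_i\mapsto-y_i$ is a homomorphism for the same reason. The images of the two maps commute, which proves the lemma. $\square$

*Proof of Theorem 1.* For $\xi\in\mathfrak g$ let $f_v^\xi\in W$ have the single principal part $\xi/(u-v)$. Explicitly,
$$
f_v^{S_i}=\frac{S_i}{u-v},\quad f_v^{Z_i}=\frac{\lambda_1}{\mu_1}\frac{Z_i}{u-v},\quad f_v^{T_i}=\frac{\lambda_2}{\mu_2}\frac{T_i}{u-v},\quad f_v^{S_4}=\frac1{\mu_1\mu_2}\Bigl(\frac{\lambda_1\lambda_2S_4}{u-v}-S_3\Bigr). \tag{15}
$$
Then $\Phi(f_v^\xi)=(L(v),\xi)$. Moreover, $f^\xi_v(u)$ is the result of pairing the second factor of (11) with $\xi$.

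For $u\neq v$ the commutator $[f_u^\xi,f_v^{\xi'}]$ has only simple poles, at $u$ and $v$. The lemma therefore gives
$$
\{(L(u),\xi),(L(v),\xi')\}=\bigl(L(u),[\xi,f_v^{\xi'}(u)]\bigr)+\bigl(L(v),[f_u^\xi(v),\xi']\bigr). \tag{16}
$$
By invariance of the form, this is (8) paired with $\xi\otimes\xi'$.

Let $P(\xi)=(\xi,\xi)$. From (10) we find
$$
\Delta\,P(L(u))=-2u+H+\rho^2-\frac{A_1}{u+c}-\frac{A_2}{u-c}. \tag{17}
$$
By (16), $\{P(L(u)),L(v)\}=-2[f_u^{L(u)}(v),L(v)]$. Since $\sigma,X,Y$ are of degree one in $u$, formulas (15) give
$$
\Delta(u)\,f_u^{L(u)}(v)=\frac{\Delta(v)L(v)}{v-u}-\frac12M(v).
$$
Hence $\{H,L(v)\}=[M(v),L(v)]$. $\square$

### 3.2 Trigonometric form and the two-field limit

The substitution $\lambda_1=\varkappa\cot\phi$, $\lambda_2=\varkappa/\sin\phi$ gives
$$
\lambda_1\lambda_2L=\frac{\varkappa}{\sin\phi}(Z_1+\cos\phi\,T_2)+\Bigl(m\cos\phi+\frac n{\cos\phi}\Bigr)\cdot S-\frac{\sin\phi}\varkappa\,x\cdot Z-\frac{\tan\phi}\varkappa\,y\cdot T+(J_3+\rho)S_4 .
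$$
On the Poisson subspace $n=y=0$ this is the matrix (7). The corresponding $r$-matrix $\mu_1\mu_2r_{12}$ coincides with (9) up to an overall sign. So the larger system is governed by the $r$-matrix of [1] itself. The subspace $m=x=0$ carries the gyrostat on $so(3,1)$.

In the variables $J,x,y,w$, all four are vectors with respect to $J$, and the remaining brackets are
$$
\begin{gathered}
\{x_i,x_j\}=\varepsilon_{ijk}(w_k+cJ_k),\quad \{y_i,y_j\}=\varepsilon_{ijk}(w_k-cJ_k),\quad \{x_i,y_j\}=0,\\
\{w_i,x_j\}=c\,\varepsilon_{ijk}x_k,\quad \{w_i,y_j\}=-c\,\varepsilon_{ijk}y_k,\quad \{w_i,w_j\}=c^2\varepsilon_{ijk}J_k .
\end{gathered}
$$
These brackets and the matrices (10), (11) have limits as $c\to0$. In the limit, $w=0$ is a Poisson subspace on which $x$ and $y$ commute. There (1) is the gyrostat in two constant fields, and $uL$ is the matrix (6) with $\lambda_1=\lambda_2=\lambda$.

### 3.3 Dependence on the spectral parameters

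The elliptic form suggested in [1] does not exist.

**Proposition.** *Let $c\ne0$. There are no non-constant holomorphic function $u(z)$ on a disc, numerical similarity transformation $g(z)$ and non-vanishing scalar factor $\psi(z,z')$ for which*
$$
\psi(z,z')\,\bigl(g(z)\otimes g(z')\bigr)\,r_{12}\bigl(u(z),u(z')\bigr)
$$
*depends only on $z-z'$.*

*Proof.* Use the trace form to regard $r_{12}$ as an operator $\mathbf r$ on matrices. It is transformed into $\psi\,g(z)\,\mathbf r\,g(z')^{-1}$. Similarity transformations preserve the trace form, so the ratios of the non-zero eigenvalues of $\mathbf r^*\mathbf r$ do not change.

The matrices $S_1,Z_1,T_1$ are eigenvectors of $(u-v)^2\mathbf r^*\mathbf r$, with eigenvalues
$$
1,\qquad \frac{u-c}{v-c},\qquad \frac{u+c}{v+c}.
$$
Suppose that the transformed matrix depends only on $t=z-z'$. For fixed small $t$, each ratio $(u(z'+t)\mp c)/(u(z')\mp c)$ then takes finitely many values, so it is independent of $z'$. Differentiating at $t=0$, we see that $u'/(u-c)$ and $u'/(u+c)$ are both constant. Then $(u+c)/(u-c)$ is constant, which is impossible for $c\neq0$. $\square$

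## 4 Integrals of motion

### 4.1 The classical case

For $\xi=\alpha\cdot S+\beta\cdot Z+\gamma\cdot T+kS_4$ one has $\det(t-\xi)=t^5+P(\xi)t^3+Q(\xi)t$, where
$$
Q(\xi)=|k\alpha-\beta\times\gamma|^2-(\alpha\cdot\beta)^2-(\alpha\cdot\gamma)^2 .
$$
Indeed, conjugation by $\operatorname{diag}(1,1,1,i,i)$ makes $\xi$ skew-symmetric, and $Q$ is the sum of the squares of its five principal Pfaffians of order four.

Introduce two vectors and two scalars,
$$
\begin{gathered}
E=KJ+e_1\times y+x\times e_2,\qquad F=Kw+x\times y+c\,(x\times e_2-e_1\times y)-c^2e_3,\\
G_1=w_1+J\cdot x,\qquad G_2=w_2+J\cdot y .
\end{gathered}
$$
They are chosen so that
$$
\begin{gathered}
X\times Y-K\sigma=u^2e_3-uE+F,\\
\sigma\cdot X=(u+c)(uJ_1-G_1)+B_1,\qquad \sigma\cdot Y=(u-c)(uJ_2-G_2)+B_2 .
\end{gathered}
$$
Substituting (10) into $Q$, we obtain
$$
\Delta^3Q(L(u))=u^4-I_1u^3+I_2u^2+I_3u+I_4-\frac{B_1^2}{u+c}-\frac{B_2^2}{u-c}, \tag{18}
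$$
where $I_1=2E_3+J_1^2+J_2^2=H$ and
$$
\begin{aligned}
I_2&=|E|^2+2F_3+2J_1G_1+2J_2G_2-c\,(J_1^2-J_2^2),\\
I_3&=-2E\cdot F-G_1^2-G_2^2+2c\,(J_1G_1-J_2G_2)-2B_1J_1-2B_2J_2,\\
I_4&=|F|^2-c\,(G_1^2-G_2^2)+2B_1G_1+2B_2G_2 .
\end{aligned}
$$

**Theorem 2.** *The polynomials $I_1=H,I_2,I_3,I_4$ are in involution. On every coadjoint orbit of dimension $2N$, real or complex, $I_1,\dots,I_N$ are independent almost everywhere. Thus the system (1) is Liouville integrable on all orbits and for all $\rho$.*

*Proof.* Involutivity follows from Theorem 1 and (18). A real orbit is Zariski dense in the complex orbit containing it, so it suffices to consider complex orbits. In the variables (4), such an orbit is given by $s^a\neq0$, $|s^a|^2=C_a$ for $N$ of the indices, and by $s^a=0$ for the others. It is irreducible, so one point of independence is enough.

Let $\mathcal N$ be the orbit with the same non-zero spins and all $C_a=0$. Let $\bar I_k$ be the part of $I_k$ of top degree $d_k$ in the spins, where $d_1=2$ and $d_2=d_3=d_4=4$. On $\mathcal N$ we have $B_1=B_2=0$. With the notation $j=|J|^2$, $D_1=(J\cdot x)^2$, $D_2=(J\cdot y)^2$, this gives
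$$
\begin{gathered}
\bar I_1=j+J_3^2,\qquad \bar I_2=jJ_3^2,\qquad \bar I_3=-2J_3\,J\cdot(J_3w+x\times y)-D_1-D_2,\\
\bar I_4=|J_3w+x\times y|^2-c\,(D_1-D_2).
\end{gathered}
$$
We first show that $\bar I_1,\dots,\bar I_N$ are independent on $\mathcal N$. For $N=1$ this is clear. For $N\ge2$ it is equivalent to the independence of $J_3,j,\bar I_3,\dots,\bar I_N$.

Put $e_\pm=(e_1\pm ie_2)/\sqrt2$, and consider a slice of $\mathcal N$ on which each spin is proportional to $e_+$ or $e_-$. Along it $J_3=0$, while $dJ_3\ne0$ as a form on $\mathcal N$. So it suffices to find such a slice on which $j,\bar I_3,\dots,\bar I_N$ are independent.

For $N=2$ take the two spins equal to $t_1e_+$ and $t_2e_-$. Then $j=2t_1t_2$ is not constant.

For $N=3,4$ take $s^{1,2}=t_{1,2}\,e_+$ and $s^{3,4}=t_{3,4}\,e_-$. Then
$$
\begin{gathered}
j=2(t_1+t_2)(t_3+t_4),\quad D_1=\varkappa^2(t_1-t_2)^2(t_3+t_4)^2,\quad D_2=-\varkappa^2(t_1+t_2)^2(t_3-t_4)^2,\\
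\bar I_3=-D_1-D_2,\qquad \bar I_4=-4D_1D_2/j^2-c\,(D_1-D_2).
\end{gathered}
$$
If $N=4$, the functions $j,D_1,D_2$ are independent, and
$$
\frac{\partial(\bar I_3,\bar I_4)}{\partial(D_1,D_2)}=\frac{4(D_1-D_2)}{j^2}-2c\not\equiv0 .
$$
If $N=3$, one $t_a$ is zero. Then one of $D_1,D_2$ equals $\pm\varkappa^2j^2/4$ and the other is independent of $j$. Hence $j$ and $\bar I_3$ are independent.

Choose $s_0\in\mathcal N$ at which the differentials of $\bar I_1,\dots,\bar I_N$ and of the $N$ functions $|s^a|^2$ are independent. For arbitrary $C_a$ there are points $s_\epsilon\to s_0$, with the same zero spins, such that $|s_\epsilon^a|^2=\epsilon^2C_a$. As $\epsilon\to0$, the polynomials $\epsilon^{d_k}I_k(s/\epsilon)$ tend to $\bar I_k(s)$. Therefore, for small $\epsilon\neq0$, the point $s_\epsilon/\epsilon$ of the given orbit is a point of independence. $\square$

On a real orbit $m$ and $x$ are bounded and $|y|^2=A_2+\varkappa^2|n|^2$. Hence $H$ is proper on every closed real orbit, and the generic motion takes place on four-dimensional tori.

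### 4.2 The quantum case

Let $\mathcal U_\hbar$ be the $\mathbb C[\hbar]$-algebra generated by $\hat m_i,\hat n_i,\hat x_i,\hat y_i$, with commutators equal to $\hbar$ times the brackets (2). Define $\hat H\in\mathcal U_\hbar$ by formula (1).

**Theorem 3.** *There are pairwise commuting elements $\hat I_1=\hat H,\hat I_2,\hat I_3,\hat I_4$ of $\mathcal U_\hbar$ that reduce to $I_1,\dots,I_4$ modulo $\hbar$.*

We adapt the argument of Feigin, Frenkel and Reshetikhin for the Gaudin model [17]. Let $V$ be the vacuum module at the critical level for the central extension of $\mathfrak g((t))$. We use the Feigin–Frenkel theorem [18] in the following form. For every homogeneous invariant $R\in S(\mathfrak g)^{\mathfrak g}$ of degree $d$, there is a vector $\mathsf R\in V$ annihilated by $\mathfrak g[[t]]$. It has Poincaré–Birkhoff–Witt degree $d$, and its symbol is obtained from $R$ by the substitution $\xi\mapsto\xi t^{-1}$. For $R=P$ one may take the Sugawara vector.

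*Proof.* For a finite set $D\subset\mathbb C\setminus\{\pm c\}$, let $W_D\subset W$ be the subalgebra of functions with poles only in $D$. For $f,\tilde f\in W_D$, the form $(f,d\tilde f)$ is rational in $u$. By (12) and (13), it is regular at $\pm c$ and has no residue at infinity. So the sum of its residues over $D$ is zero.

This means that the central cocycle vanishes on $W_D$. Hence $W_D$ acts on $V^{\otimes D}$ through its Laurent expansions. Elements of $W_D$ correspond bijectively to their principal parts. By the Poincaré–Birkhoff–Witt theorem, applying $U(W_D)$ to the vacuum gives a filtered isomorphism $U(W_D)\simeq V^{\otimes D}$.

Define $R_v\in U(W_{\{v\}})$ by $R_v|0\rangle=\mathsf R$. At a point $v'\neq v$ the algebra $W_{\{v\}}$ acts through $\mathfrak g[[t]]$, which annihilates both the vacuum and the Feigin–Frenkel vectors. For two invariants $R,R'$ we thus have
$$
R_vR'_{v'}\,(|0\rangle\otimes|0\rangle)=\mathsf R\otimes\mathsf R'=R'_{v'}R_v\,(|0\rangle\otimes|0\rangle).
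$$
Therefore $[R_v,R'_{v'}]=0$.

By the lemma, $f\mapsto\hbar^{-1}\widehat{\Phi(f)}$ extends to a homomorphism $U(W)\to\mathcal U_\hbar[\hbar^{-1}]$. Let $\hat R(v)$ be $\hbar^d$ times the image of $R_v$. It lies in $\mathcal U_\hbar$ and equals $R(L(v))$ modulo $\hbar$.

For each basis element $\xi$, the values of the function $f_v^\xi$ in (15) commute with $\xi$. Hence $(f_v^\xi)^2|0\rangle$ differs from $(\xi t^{-1})^2|0\rangle$ by a multiple of the vacuum. It follows that $\hat P(v)$ is the symmetrization of $P(L(v))$ plus a constant. By (17), $\Delta(v)\hat P(v)$ equals $\hat H$ plus a central element.

Now take distinct points $v_0,\dots,v_3\neq\pm c$. The elements $\hat P(v_0),\hat Q(v_1),\hat Q(v_2),\hat Q(v_3)$ commute. By (18), each of $I_2,I_3,I_4$ is a linear combination of $Q(L(v_1))$, $Q(L(v_2))$, $Q(L(v_3))$, $H$, $B_1^2$, $B_2^2$ and $1$. The same combinations of the quantum elements, with symmetrized Casimirs, give $\hat I_2,\hat I_3,\hat I_4$. $\square$

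## 5 The gyrostat with an arbitrary number of spins

We return to the family (3). Spins in equal fields enter $H$ only through their sum, so we assume that the fields $b^a$ are pairwise distinct. Put
$$
\zeta_a=b^a_1+ib^a_2,\qquad \eta_a=b^a_1-ib^a_2,\qquad \rho_a=b^a_3 .
$$
We call (3) *integrable* if $H$ is one of $N$ meromorphic functions on $\mathbb C^{3N}$ that are in involution and, together with the Casimirs $|s^a|^2$, functionally independent.

**Theorem 4.** *The system (3) is integrable if and only if one of the following holds:*

1. *All the fields are parallel to $e_3$.*
2. *The numbers $\zeta_a^2$, $\eta_a^2$ and $\rho_a$ do not depend on $a$.*

*In the second case $N\le4$. For $N=3,4$ the system is then, up to a complex rotation about $e_3$, the gyrostat (1) or its restriction to three spins.*

We write $s_\pm=s_1\pm is_2$ and let a prime denote the derivative in $\tau=-2it$. Each spin obeys
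$$
s_+'=\Omega_3s_+-\Omega_+s_3,\qquad s_-'=-\Omega_3s_-+\Omega_-s_3,\qquad s_3'=\tfrac12(\Omega_+s_--\Omega_-s_+), \tag{19}
$$
where, for the spin $s^a$,
$$
\Omega_+=J_++\zeta_a,\qquad \Omega_-=J_-+\eta_a,\qquad \Omega_3=2J_3+\rho_a .
$$

### 5.1 Sufficiency

The first case is the Gaudin model [19], with commuting integrals
$$
R_a=s_3^a+\sum_{a'\ne a}\frac{s^a\cdot s^{a'}}{\rho_a-\rho_{a'}},\qquad H=2\sum_a\rho_aR_a+\Bigl(\sum_aR_a\Bigr)^2+\sum_a|s^a|^2 .
$$
The $R_a$ and the Casimirs are independent because their lowest-order terms are.

In the second case write $\zeta_a^2=\zeta^2$, $\eta_a^2=\eta^2$, $\rho_a=\rho$. If $\zeta\eta\neq0$, a rotation $(\zeta,\eta)\mapsto(t\zeta,t^{-1}\eta)$ makes $\zeta=\eta=\varkappa$. The fields are then among the four fields (4), and Theorem 2 applies.

If $\zeta\eta=0$, then $N\le2$ and at most one more integral is needed. We give it in a form valid for all $\zeta,\eta$. Put
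$$
\begin{gathered}
k_+=J_+^2-2\sum_a\zeta_as_+^a+\zeta^2,\qquad k_-=J_-^2-2\sum_a\eta_as^a_-+\eta^2,\\
\Sigma=\sum_a(J_+-\zeta_a)(J_--\eta_a)s_3^a .
\end{gathered}
$$
Equations (19) give
$$
\begin{gathered}
k_+'=(2J_3+\rho)k_++\rho(J_+^2-\zeta^2),\qquad k_-'=-(2J_3+\rho)k_--\rho(J_-^2-\eta^2),\\
\Sigma'=\tfrac14\bigl[(J_+^2-\zeta^2)k_--(J_-^2-\eta^2)k_+\bigr]-\rho\,(J_+J_-)' .
\end{gathered}
$$
Hence $k_+k_--4\rho\Sigma-4\rho^2J_+J_-$ is an integral, the analogue of Kowalevski's. For $N=2$ it is independent of $H$ and the Casimirs, as one sees from the top-degree parts $(|J|^2-J_3^2)^2$ and $|J|^2+J_3^2$.

### 5.2 Necessity

We use the method of Ziglin and Morales–Ramis [20, 21] in the form proved by Ayoul and Zung [22, Theorem 1]. Suppose that a holomorphic vector field on a $d$-dimensional manifold is one of $k$ independent commuting meromorphic fields with $d-k$ independent common meromorphic integrals. Then the differential Galois group of its variational equation along any non-stationary integral curve is virtually abelian. In particular, so is the monodromy group. An integrable system (3) satisfies the hypothesis with $d=3N$ and $k=N$.

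**The variational equation.** Suppose that $\eta_a\neq0$ and take any $a'\ne a$. Put
$$
\rho=\rho_a,\quad \delta=\rho_{a'}-\rho_a,\quad \omega=\zeta_a\eta_a,\quad \tilde\omega=\zeta_{a'}\eta_a,\quad \nu=\eta_{a'}/\eta_a .
$$
We shall prove that $\nu=\pm1$ and $\delta=0$.

Consider the solutions on which only $s^a=J$ is non-zero. In the variables $p=\eta_aJ_+$, $q=J_-/\eta_a$, $z=J_3+\rho$, they satisfy
$$
p'=zp-\omega(z-\rho),\qquad q'=-zq+z-\rho,\qquad z'=\tfrac12(\omega q-p).
$$
These equations have the integrals $h=z^2+p+\omega q$ and $C=pq+(z-\rho)^2$. We use the following branch of a level curve:
$$
p=\tfrac12(h-z^2)(1+\Lambda),\quad q=\frac{C-(z-\rho)^2}p,\quad z'=\tfrac12(z^2-h)\Lambda, \tag{20}
$$
where
$$
\Lambda=\Bigl(1-\frac{4\omega\,(C-(z-\rho)^2)}{(h-z^2)^2}\Bigr)^{1/2}
$$
and $\Lambda\to1$ as $z\to\infty$.

The variation of $s^{a'}$ obeys the closed linear system (19), which is a quotient of the full variational equation. Put $s_+=\psi_1^2/\eta_a$, $s_-=-\eta_a\psi_2^2$, $s_3=\psi_1\psi_2$. The linear system is then the symmetric square of
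$$
\psi'=\frac12\begin{pmatrix}2z-\rho+\delta&-(p+\tilde\omega)\\-(q+\nu)&-(2z-\rho+\delta)\end{pmatrix}\psi . \tag{21}
$$
So the monodromy group of (21) is virtually abelian modulo $\pm1$. In particular, any two of its elements have positive powers that commute.

The function $\varphi=(p+\tilde\omega)^{-1/2}\psi_1$ satisfies $\varphi''=U\varphi$, where
$$
U=\tfrac14\bigl(\vartheta^2+(p+\tilde\omega)(q+\nu)\bigr)+\tfrac12\vartheta',\qquad \vartheta=2z-\rho+\delta-\frac{p'}{p+\tilde\omega}.
$$
For $\omega=\tilde\omega=0$ this reduces to
$$
U=\tfrac14\bigl(C+\delta^2+2\delta(z-\rho)+(1-\nu)(z^2-h)\bigr),\qquad z'=\tfrac12(z^2-h). \tag{22}
$$

All these equations are homogeneous with respect to the following weights:

| Weight | Quantities |
|---|---|
| $-1$ | $\tau$ |
| $0$ | $q,\ \nu,\ \psi_2$ |
| $1$ | $z,\ \rho,\ \delta,\ \psi_1$ |
| $2$ | $p,\ \omega,\ \tilde\omega,\ h,\ C$ |

We rescale the curves with $h=\epsilon^{-2}$. This allows us to take $h=1$, with $C$ arbitrary, and to replace $(\rho,\delta,\omega,\tilde\omega)$ by $(\epsilon\rho,\epsilon\delta,\epsilon^2\omega,\epsilon^2\tilde\omega)$. The property of the monodromy group then holds for all $\epsilon\neq0$.

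For bounded $C$ and small $\epsilon$, formulas (20) are holomorphic in the domain $|z\pm1|>1/2$, and $z'\ne0$ there. So this domain parametrizes a non-stationary integral curve. Let $g_\pm$ be the monodromy matrices of (21) around the two removed discs, chosen so that $g_+g_-$ corresponds to a large circle. They depend continuously on $\epsilon$ and $C$, including at $\epsilon=0$.

**The condition on $\nu$.** At $\epsilon=0$, formula (22) gives the associated Legendre equation
$$
\frac d{dz}\Bigl((1-z^2)\frac{d\varphi}{dz}\Bigr)+\Bigl(l(l+1)-\frac C{1-z^2}\Bigr)\varphi=0,\qquad l(l+1)=1-\nu .
$$
Its exponents are $\pm\sqrt C/2$ at each of $z=\pm1$, and $-l$, $l+1$ at infinity.

Take $C=-\gamma^2$, with $\gamma>0$ so large that $e^{2\pi \gamma}>|e^{\pm2\pi il}|$. Since $\psi_1=(1-z^2)^{1/2}\varphi$, each of $g_\pm$ has eigenvalues $-e^{\pi \gamma}$ and $-e^{-\pi \gamma}$ at $\epsilon=0$. The product $g_+g_-$ has eigenvalues $e^{\pm2\pi il}$.

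For small $\epsilon\neq0$ and $C$ near $-\gamma^2$, the two eigenvalues of each $g_\pm$ still have different moduli. Hence all positive powers of $g_\pm$ have the same eigenvectors as $g_\pm$. Some of these powers commute, so $g_+$ and $g_-$ are simultaneously diagonalizable.

By continuity, $g_+$ and $g_-$ also commute at $\epsilon=0$. Their product then has eigenvalues $1,1$ or $e^{\pm2\pi \gamma}$. The second possibility is excluded by the choice of $\gamma$. Thus $l\in\mathbb Z$, and $\nu=1-l(l+1)$ is an odd integer.

In particular $\eta_{a'}\ne0$, so we may interchange $a$ and $a'$. It follows that $1/\nu$ is an integer too, and hence $\nu=\pm1$.

**The condition on $\delta$.** Near $z=\infty$ we use the local coordinate
$$
\tau=\int_\infty^z\frac{dz}{z'}=-\frac2z+\cdots .
$$
By (20), the functions $p,q,z'$ are Laurent series in $1/z$ with leading terms $-z^2$, $1$, $z^2/2$. Their coefficients are polynomial in the parameters. Therefore
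$$
U=(1-\nu)\tau^{-2}+U_{-1}\tau^{-1}+U_0+U_1\tau+\cdots,
$$
where $U_k$ is a polynomial of weight $k+2$ in $\rho,\delta,\omega,\tilde\omega,h,C$.

The quantities $U_{-1}$, $\partial_CU_0$ and $\partial_CU_1$ have weight at most one. They do not involve $\omega$ or $\tilde\omega$, so they can be read off from (22). There $z=-\sqrt h\coth(\sqrt h\,\tau/2)$ is odd in $\tau$ and independent of $C$. For the rescaled parameters we obtain
$$
U_{-1}=-\epsilon\delta,\qquad \partial_CU_0=\tfrac14,\qquad \partial_CU_1=0 . \tag{23}
$$

Fix a small $\epsilon\ne0$. For all $C$ near $-\gamma^2$ the matrix $g_+g_-$ is diagonalizable, so the solutions $\varphi$ contain no logarithms at $\tau=0$.

If $\nu=1$, the exponents at $\tau=0$ are $0$ and $1$. The absence of logarithms means $U_{-1}=0$, so $\delta=0$.

If $\nu=-1$, the exponents are $-1$ and $2$. There must be a solution $\varphi=\tau^{-1}+c_0+c_1\tau+\cdots$, and substitution gives
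$$
-2c_0=U_{-1},\qquad -2c_1=U_{-1}c_0+U_0,\qquad 0=U_{-1}c_1+U_0c_0+U_1 .
$$
Hence $4U_1-4U_{-1}U_0+U_{-1}^3=0$ on an open set of values of $C$. Differentiating in $C$ and using (23), we again get $\delta=0$.

We have shown that if some $\eta_a\neq0$, then all $\eta_a^2$ coincide and all $\rho_a$ coincide. The rotation by $\pi$ about $e_1$ preserves the kinetic energy, interchanges $\zeta_a$ with $\eta_a$, and changes the sign of $\rho_a$. So the same statement holds for the $\zeta_a$. Therefore either all $\zeta_a$ and $\eta_a$ vanish, which is the first case of the theorem, or the second case holds. Theorem 4 is proved. $\square$

## 6 Conclusion

The Lax matrix of the Kowalevski gyrostat on $so(4)$ has its residue at one of the two branch points $u=\pm c$. A residue at the other point adds a copy of $so(3,1)$ without changing the $r$-matrix. The resulting system has four degrees of freedom and unifies the $so(4)$ gyrostat with the gyrostat in two fields. It is integrable on every orbit, and its integrals have commuting quantum counterparts.

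The presence of two distinct branch points also prevents the $r$-matrix from depending on a difference of spectral parameters.

By Theorem 4, no fifth spin in a different constant field can be added without destroying integrability. This classification concerns integrals defined on the whole complex phase space, and it does not exclude additional integrals on isolated orbits.
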